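\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{question}{Question}
\newtheoremstyle{restate}{}{}{\itshape}{}{\bfseries}{~(restated).}{.5em}{\thmnote{#3}}
\theoremstyle{restate}
\newtheorem*{restate}{}

\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\rmq}{\texttt{RMQ}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\newcommand{\thmmain}{
  Let $r,t\geq 1$. In the cell-probe model with word-size $w\geq\Omega(\log n)$,
  every data structure that stores an array $A[1..n]$ in at most $2n+r$ bits and
  answers \rmq{} queries with at most $t$ probes satisfies
  \[
    r\geq n/w^{O(t)}.
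  \]
}
\newcommand{\lemmany}{
  There is an integer $u\geq d\sqrt{B}/6$ such that $|\cD_u|\geq 2^{2n-d}$.
}
\newcommand{\lemfar}{
  Let $k$ be an integer with $d\leq k\leq u/100$, and let $\cF\subseteq\cD_u$ have
  size at least $2^{2n-k+1}$. Then there are $\cF_1,\cF_2\subseteq\cF$, each of size
  at least $|\cF|/n^{2k}$, such that
  \[
    |S(h)\setminus S(h')|\geq u/800
    \qquad\text{for all $h\in\cF_1$ and $h'\in\cF_2$.}
  \]
}

\begin{document}
\title{A Simple and Tight Lower Bound for Succinct Range Minimum Query}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A data structure for the Range Minimum Query problem (RMQ) represents an array
$A[1..n]$ so that the position of the smallest entry in any subarray can be found
quickly. About $2n$ bits are necessary and sufficient. Liu and Yu~\cite{LY20} showed
that a data structure with $2n+r$ bits and query time $t$ must have
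$r\geq n/w^{O(t^2\log^2 t)}$, in the cell-probe model with word-size
$w\geq\Omega(\log n)$. Liu~\cite{Liu21} later improved the exponent to $O(t\log^2 t)$.

In this paper, we give a short and self-contained proof of the stronger bound
$r\geq n/w^{O(t)}$. It matches the known upper bound, up to the constant in the
exponent, when $w=\Theta(\log n)$ and $t\leq\log^{1-\Omega(1)}n$. The proof uses no
round elimination, no encoding argument and no intermediate data structure problem.
It consists of a pigeonhole argument, one application of Talagrand's inequality, and
one elementary lemma about the simple random walk.
\end{abstract}

\section{Introduction}
In the Range Minimum Query (RMQ) problem, the input is an integer array $A[1..n]$, and
we must build a data structure that answers, without further access to $A$,
\begin{itemize}
  \item \rmq($a$, $b$): return the (leftmost) position of the minimum of $A[a..b]$.
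\end{itemize}
The answers to all queries carry the same information as the Cartesian tree of $A$.
The number of such trees is the Catalan number $C_n=\frac{1}{n+1}\binom{2n}{n}$, so
$2n-\Theta(\log n)$ bits are needed. When a data structure occupies $2n+r$ bits, we
call $r$ its \emph{redundancy}.

Fischer and Heun~\cite{FH11} achieved redundancy $o(n)$ with constant query time.
Building on P\v{a}tra\c{s}cu's work~\cite{Pat08}, Navarro and Sadakane~\cite{NS14}
obtained redundancy $n/(\frac{\log n}{t})^{t}+\tilde O(n^{3/4})$ with query time
$O(t)$, for word-size $w=\Theta(\log n)$. The first lower bound,
$r\geq n/w^{O(t^2\log^2t)}$, is due to Liu and Yu~\cite{LY20}. Liu~\cite{Liu21} refined
one step of their argument and obtained $r\geq n/w^{O(t\log^2t)}$. Both proofs are long,
and both stop short of the upper bound when $t$ is not a constant.
\begin{question}
  Is there a simple reason why fast RMQ data structures need large redundancy, and does
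  it give the right dependence on the query time?
\end{question}

\paragraph{Our contribution.}
We answer both parts of the question affirmatively, by giving a short proof of the
following theorem.\footnote{The condition $r\geq1$ is implicit in the earlier
statements. A data structure with fewer than $2n+1$ bits is covered by taking $r=1$.}
\begin{theorem}\label{thm_main}
  \thmmain
\end{theorem}
Theorem~\ref{thm_main} implies the main theorem of~\cite{LY20}. It also implies that
of~\cite{Liu21}, where the redundancy is measured from $2n-1.5\log n$ instead of $2n$.

The rest of this section describes the model and the earlier proofs.
Section~\ref{sec_overview} outlines the new argument. The theorem is proved in
Section~\ref{sec_lower} and Section~\ref{sec_dist}. We use a form of Talagrand's
inequality, and for completeness we prove it in Appendix~\ref{app_fact}.

\subsection{The cell-probe model}
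We work in Yao's cell-probe model~\cite{Yao81}, in the same form as~\cite{LY20}. The
preprocessing algorithm maps the input to a \emph{memory}, which is a sequence of
$w$-bit cells. The query algorithm is deterministic. It reads (probes) at most $t$
cells and then outputs the answer, and each address may depend on the query and on the
contents read so far. Computation is free.

We need only one property of this model: \emph{if a query has different answers on
memories $X$ and $Y$, then its execution on $X$ probes a cell in which $X$ and $Y$
differ.} Otherwise, the two executions would be identical.

\subsection{Related work}
P\v{a}tra\c{s}cu and Viola~\cite{PV10} proved the trade-off $r\geq n/w^{O(t)}$ for rank
queries on a bit vector. Our proof fixes the contents of a few popular cells, at a
threshold chosen so that the other cells are much less popular. This idea is close to
the separator lemma of Viola~\cite{Vio09} for non-adaptive data structures, and to its
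adaptive version~\cite{Vio23}. Fixing popular cells is also a common step in sampling
lower bounds. See for instance Alekseev, G\"o\"os, Myasnikov, Riazanov and
Sokolov~\cite{AGMRS25}, who combine it with concentration of measure.

The concentration inequality we use is due to Talagrand~\cite{Tal95}, and the proof in
the appendix follows Marton's coupling method~\cite{Mar96}. Applying this inequality to
events with small certificates is standard in probabilistic
combinatorics~\cite[Chapter~7]{AS16}.

\subsection{Liu and Yu's technique}\label{sec_ly}
Liu and Yu~\cite{LY20} found the right hard instances. The input should resemble a
uniformly random Cartesian tree, the array should be cut into about $r$ blocks, and the
hard queries should be those that end at a running minimum of a block. We take all three
ideas from their work. Note that the hard queries depend on the input.

Their proof first passes to a variant of predecessor search, and then applies the round
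elimination of~\cite{PV10}. Each round publishes the cells probed by a carefully chosen
set of queries. An encoding argument, which isolates one layer of the adaptive probes,
shows that this saves $\Omega(1/(t\log^2t))$ probes for an average hard query. The
encoding argument in turn needs entropy and code length bounds for the pattern of
intervals that contain a running minimum. These come from a long series of estimates on
Catalan convolutions. Liu~\cite{Liu21} keeps the reduction, the rounds and the
estimates, and raises the saving to $\Omega(1/\log^2t)$ by analyzing all layers of
probes together.

\section{Our Technique}\label{sec_overview}
Instead of compressing one memory, we compare two. Call a position a \emph{record} if it
is a running minimum of its block, and consider inputs with exactly $u$ records. Each
record is confirmed by one query. The \emph{load} of a cell is the number of these $u$
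queries that probe it. When we replace the memory of one input by that of another, the
number of records that disappear is at most the total load of the cells that change.

The loads add up to at most $tu$. Hence, among $O(t)$ geometrically spaced ranges of
loads, some range accounts for only a small constant times $u$. We can afford to let all
cells in this range change. There are few cells above the range, and we keep only inputs
that agree on them. This leaves roughly a $2^{-k}$ fraction of all inputs, where $k$ is
such that the cells below the range have load at most $u/(w^3k)$.

Now take any two large subfamilies of the remaining inputs. Since the redundancy is
small, their memories form two dense subsets of a product space. Talagrand's inequality
gives one memory from each subset such that the low-load cells in which they differ have
small total load. Thus, any two large subfamilies contain a pair of inputs with almost
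the same records. The inequality allows the weights to depend arbitrarily on the first
memory. For this reason, neither adaptivity nor the dependence of the hard queries on
the input needs any attention.

On the other hand, it is easy to find two large subfamilies with no such pair. In the
first one, we fix $k$ intervals that contain $\Theta(u/k)$ records each. The number of
records of a random input in a fixed interval is not concentrated around any large
value. Therefore, most inputs have noticeably different counts in half of these
intervals, and they form the second subfamily.

\section{Lower Bound for Succinct Range Minimum Query}\label{sec_lower}
We now prove the main theorem. Logarithms are in base two, and $[m]:=\{1,\ldots,m\}$.
\begin{restate}[Theorem~\ref{thm_main}]
  \thmmain
\end{restate}

Fix such a data structure. Merging a constant number of adjacent cells into one does not
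increase the query time, so we may assume $w\geq\max\{\log n,2^{30}\}$. Let
\[
  d:=r+4w\qquad\text{and}\qquad B:=\lfloor n/d\rfloor,
\]
and note that $d\leq 5rw$. We may assume $t\leq w$, as otherwise $n/w^t\leq 1\leq r$.
We may also assume $d\leq n$, as otherwise $r\geq n/(5w)$. In particular, $n$ is large.
After padding with zeros, every memory has exactly $N:=\lceil(2n+r)/w\rceil$ cells, where
\begin{equation}\label{eqn_N}
  Nw\leq 2n+d\qquad\text{and}\qquad N<n\leq 2^w.
\end{equation}

\paragraph{Hard inputs.}
Consider a walk that starts at level $0$ and moves up or down by one in each step. Let
$h(x)$ be its level right after the $x$-th up-step. A \emph{Dyck path} is a walk with
$2n$ steps that ends at level $0$ and never goes below it. There are $C_n$ Dyck paths,
and each is determined by its sequence $h=(h(1),\ldots,h(n))$. Let $\cD$ be the set of
these sequences. Every $h\in\cD$ satisfies $h(1)=1$ and $1\leq h(x+1)\leq h(x)+1$.

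We identify $h\in\cD$ with the input array $A_h[x]:=n\cdot h(x)-x$. Its entries are
distinct, and for $y<x$, we have $A_h[y]<A_h[x]$ if and only if $h(y)<h(x)$. Let
$M(h)\in(\{0,1\}^w)^N$ be the memory that the data structure builds for $A_h$.

\begin{claim}\label{cl_inj}
  The map $M$ is injective on $\cD$.
\end{claim}
\begin{proof}
  It suffices to show that $h(x)$ equals the number of $y\leq x$ with $\rmq(y,x)=y$.
  These are the $y\leq x$ such that $h(y)<h(y')$ for all $y'\in(y,x]$, so their values
  $h(y)$ are distinct elements of $[h(x)]$. Conversely, for each $v\in[h(x)]$, the last
  $y\leq x$ with $h(y)\leq v$ is such a position. It has $h(y)=v$, because $h$ increases
  by at most one at a time.
\end{proof}

\paragraph{Hard queries.}
Divide the first $dB$ positions into $d$ consecutive \emph{blocks} of length $B$. Let
$x$ be a position in a block that starts at $a$. We call $x$ a \emph{record} of $h$ if
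$h(x)\leq h(y)$ for all $y\in[a,x]$. Equivalently, the query $q_x:=\rmq(a,x)$ has answer
$x$ on $A_h$. Let $S(h)$ be the set of records in all $d$ blocks, and let
\[
  \cD_u:=\{h\in\cD:|S(h)|=u\}.
\]
The next lemma, proved in Section~\ref{sec_dist}, says that many inputs have many
records.
\begin{lemma}\label{lem_many}
  \lemmany
\end{lemma}
The data structure gives a bound in the opposite direction.
\begin{lemma}\label{lem_few}
  If $|\cD_u|\geq 2^{2n-d}$, then $u<d\cdot w^{9600t}$.
\end{lemma}
The theorem follows by comparing the two lemmas.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
  Lemma~\ref{lem_many} and Lemma~\ref{lem_few} give $\sqrt B<6w^{9600t}$. Therefore,
  \[
    n<d(B+1)\leq 5rw(B+1)\leq r\cdot w^{O(t)}.\qedhere
  \]
\end{proof}

\subsection{Bounding the number of records}
The proof of Lemma~\ref{lem_few} has two ingredients, and neither of them mentions the
data structure. The first says that every large family of inputs contains two large
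subfamilies whose records are far apart. We prove it in Section~\ref{sec_dist}.
\begin{lemma}\label{lem_far}
  \lemfar
\end{lemma}
The second says that two dense sets of strings are never far apart. We prove it in
Appendix~\ref{app_fact}.
\begin{fact}[Talagrand~\cite{Tal95}]\label{fact_tal}
  Let $\Sigma$ be a finite set, and let $\cX,\cY\subseteq\Sigma^N$ each have size at
  least $2^{-R}|\Sigma|^N$. Suppose that every $X\in\cX$ is given weights
  $\alpha_X(1),\ldots,\alpha_X(N)\geq0$ with $\sum_c\alpha_X(c)^2\leq V$. Then there are
  $X\in\cX$ and $Y\in\cY$ such that
  \[
    \sum_{c:\,X_c\neq Y_c}\alpha_X(c)\leq 4\sqrt{RV}.
  \]
\end{fact}

\begin{proof}[Proof of Lemma~\ref{lem_few}]
Let $J:=1600t$ and $k_j:=d\cdot w^{6j}$. Assume for contradiction that $u\geq k_J$.

For $h\in\cD_u$ and a cell $c\in[N]$, the \emph{load} $\lambda_h(c)$ is the number of
records $x\in S(h)$ such that $q_x$ probes $c$ on the memory $M(h)$. Clearly,
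$\sum_c\lambda_h(c)\leq tu$. If $x\in S(h)\setminus S(h')$, then $q_x$ has different
answers on $M(h)$ and $M(h')$, so on $M(h)$ it probes a cell in which they differ. Hence,
for all $h,h'\in\cD_u$,
\begin{equation}\label{eqn_load}
  |S(h)\setminus S(h')|\leq\sum_{c:\,M(h)_c\neq M(h')_c}\lambda_h(c).
\end{equation}
We will find a pair that violates this inequality.

\paragraph{Choosing a scale.}
The $J$ ranges $(u/k_{j+1},u/k_j]$ for $0\leq j<J$ are disjoint. Thus, for each
$h\in\cD_u$, there is a $j$ such that the cells with load in the $j$-th range have total
load at most $tu/J=u/1600$. Fix a $j$ that works for at least a $1/J$ fraction of
$\cD_u$, and discard the other inputs. We call a cell \emph{heavy}, \emph{medium} or
\emph{light} for $h$, according to whether its load is above, in or below this range.

\paragraph{Fixing the heavy cells.}
Every input has at most $tk_j$ heavy cells. By~\eqref{eqn_N} and $t\leq w$, the list of
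their addresses and contents takes at most $(N2^w+1)^{tk_j}\leq 2^{2w^2k_j}$ values. Let
$\cF$ be the set of remaining inputs that have the most common list, and let
$k:=w^3k_j$. Then
\[
  |\cF|\geq 2^{2n-d-\log J-2w^2k_j}\geq 2^{2n-k+1}.
\]
Moreover, $d\leq k=k_{j+1}/w^3\leq u/100$. Thus, Lemma~\ref{lem_far} applies, and gives
subfamilies $\cF_1,\cF_2\subseteq\cF$.

\paragraph{Matching the light cells.}
Let $\cX:=M(\cF_1)$ and $\cY:=M(\cF_2)$. By Claim~\ref{cl_inj} and~\eqref{eqn_N}, each of
them has size at least
\[
  2^{2n-k}/n^{2k}\geq 2^{Nw-d-k-2wk}\geq 2^{-3wk}\cdot 2^{Nw}.
\]
For $X=M(h)\in\cX$, let $\alpha_X(c):=\lambda_h(c)$ if $c$ is light for $h$, and
$\alpha_X(c):=0$ otherwise. Then
\[
  \sum_c\alpha_X(c)^2\leq\frac{u}{k_{j+1}}\cdot tu\leq\frac{u^2}{w^2k}.
\]
Apply Fact~\ref{fact_tal} with $\Sigma=\{0,1\}^w$, $R=3wk$ and $V=u^2/(w^2k)$. We obtain
$h\in\cF_1$ and $h'\in\cF_2$ such that the light cells of $h$ contribute at most
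\[
  4\sqrt{RV}=4u\sqrt{3/w}<u/1600
\]
to the right-hand side of~\eqref{eqn_load}. The medium cells of $h$ contribute at most
$u/1600$, by the choice of $j$. The heavy cells contribute nothing, since $h$ and $h'$
have the same heavy cells with the same contents. Therefore,
$|S(h)\setminus S(h')|<u/800$, which contradicts the choice of $\cF_1$ and $\cF_2$.
\end{proof}

\section{Analyzing the Input Distribution}\label{sec_dist}
It remains to prove Lemma~\ref{lem_many} and Lemma~\ref{lem_far}. In place of a random
Dyck path, we analyze the infinite \emph{simple random walk}, whose steps are independent
and uniform. All probabilities in this section refer to this walk. Its levels $h(x)$ and
its set of records $S$ are defined exactly as before. The walk begins with any given Dyck
path with probability $4^{-n}$, and in that case the two have the same records. Hence,
for every property $\mathcal P$ of sets,
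\begin{equation}\label{eqn_transfer}
  |\{h\in\cD:S(h)\text{ has }\mathcal P\}|\leq 4^n\cdot\Pr[S\text{ has }\mathcal P].
\end{equation}

Both lemmas follow from one estimate. Its proof is the classical first-passage
computation for the simple random walk (see~\cite[Chapter~XI]{Fel68}).
\begin{lemma}\label{lem_count}
  Let $I$ be an interval contained in a block, and condition on any outcome of the set
  of records to the left of $I$. Then for every $j\geq1$, the probability that
  $|S\cap I|=j$ is at most $1/j$. If $I$ is an entire block, it is also at most
  $1/\sqrt B$.
\end{lemma}
\begin{proof}
  Reveal the walk until it produces its first record $x$ in $I$. If it passes through
  $I$ without a record, then $|S\cap I|=0$ and there is nothing to prove. The revealed
  steps determine all records to the left of $I$, and the later steps are independent of
  them. Since only records in $I$ matter, we may pretend that the current block never
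  ends.

  The next record after $x$ is the first up-step taken after the walk reaches level
  $h(x)-1$. Thus, the gaps between consecutive records are independent copies of a
  variable $G$, where $G-1$ is the number of up-steps that a walk takes before it first
  goes below its starting level. If the first step is down, then $G=1$. If it is up, the
  walk has to descend by one level twice, and $G$ is distributed as the sum of two
  independent copies of $G$. Therefore, the power series $f(z):=\sum_g\Pr[G=g]z^g$
  satisfies $f=(z+f^2)/2$, that is,
  \[
    (1-f)^2=1-z.
  \]

  Let $p_j(\ell)$ be the probability that $[x,x+\ell]$ contains exactly $j$ records.
  This is the event that the first $j-1$ gaps sum to at most $\ell$, while the first $j$
  gaps do not. Since $\sum_{\ell\geq0}\Pr[G>\ell]z^\ell=(1-f)/(1-z)$, we have
  \[
    P_j:=\sum_{\ell\geq 0}p_j(\ell)z^\ell=f^{j-1}\cdot\frac{1-f}{1-z},
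    \qquad\text{and so}\qquad
    P_j-P_{j+1}=f^{j-1}\cdot\frac{(1-f)^2}{1-z}=f^{j-1}.
  \]
  The coefficients of $f^{j-1}$ are non-negative, so $p_1(\ell)\geq p_2(\ell)\geq\cdots$.
  These probabilities sum to one, which gives $p_j(\ell)\leq1/j$. Moreover,
  $P_1=(1-z)^{-1/2}$, which gives
  \[
    p_j(\ell)\leq p_1(\ell)=\binom{2\ell}{\ell}4^{-\ell}\leq\frac{1}{\sqrt{\ell+1}}.
  \]
  Now take $\ell:=\max I-x$. When $I$ is an entire block, $x$ is its first position, and
  $\ell+1=B$.
\end{proof}

The second bound in Lemma~\ref{lem_count} shows that inputs with few records are rare.
\begin{restate}[Lemma~\ref{lem_many}]
  \lemmany
\end{restate}
\begin{proof}
  Let $U:=\lfloor d\sqrt B/6\rfloor$. The numbers of records in the $d$ blocks form a
  tuple of positive integers. There are $\binom Ud$ such tuples with sum at most $U$, and
  by Lemma~\ref{lem_count}, each occurs with probability at most $B^{-d/2}$. Since
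  $d\geq4\log n$,
  \[
    \Pr[|S|\leq U]\leq\left(\frac{eU}{d\sqrt B}\right)^d\leq2^{-d}\leq n^{-4}.
  \]
  On the other hand, $|\cD|=C_n\geq 4^n/((n+1)(2n+1))$. As $n$ is large,
  \eqref{eqn_transfer} shows that at least $4^n/n^3$ inputs have more than $U$ records.
  No input has more than $n$ records, so some $u>U$ satisfies
  $|\cD_u|\geq4^n/n^4\geq2^{2n-d}$.
\end{proof}

Finally, we use the first bound in Lemma~\ref{lem_count} to construct the two
subfamilies.
\begin{restate}[Lemma~\ref{lem_far}]
  \lemfar
\end{restate}
\begin{proof}
  Let $s:=\lfloor u/(100k)\rfloor$, so that $s\geq u/(200k)$. Given $h\in\cF$, split the
  records of each block into groups of $50s$ consecutive records, and drop the incomplete
  group at the end of the block, if there is one. This yields at least
  $u/(50s)-d\geq2k-d\geq k$ groups. Hence, there are disjoint intervals $I_1,\ldots,I_k$,
  listed from left to right, each of which lies in a block and contains exactly $50s$
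  records of $h$. There are at most $n^{2k}$ sequences of $k$ intervals. Fix one that has
  this property for at least $|\cF|/n^{2k}$ inputs in $\cF$, and let $\cF_1$ be the set
  of these inputs.

  We say that a walk \emph{matches} $I_i$ if $49s<|S\cap I_i|<51s$. By
  Lemma~\ref{lem_count}, the random walk matches $I_i$ with probability at most
  $2s/(49s)<1/16$, regardless of which earlier intervals it matches. By a union bound
  over subsets of $[k]$, it matches at least $k/2$ intervals with probability at most
  $2^k\cdot16^{-k/2}=2^{-k}$. By~\eqref{eqn_transfer}, at most $2^{2n-k}\leq|\cF|/2$
  inputs do so. Let $\cF_2$ consist of the other inputs in $\cF$. Then
  $|\cF_2|\geq|\cF|/2\geq|\cF|/n^{2k}$.

  Let $h\in\cF_1$ and $h'\in\cF_2$. Every interval that $h'$ does not match contains at
  least $s$ elements of the symmetric difference of $S(h)$ and $S(h')$. The symmetric
  difference thus has size at least $ks/2\geq u/400$. Since $|S(h)|=|S(h')|$, exactly
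  half of it lies in $S(h)\setminus S(h')$.
\end{proof}

\appendix
\section{Proof of the Fact}\label{app_fact}

\begin{proof}[Proof of Fact~\ref{fact_tal}]
We construct a random pair $(X,Y)$ that satisfies the bound in expectation. Write
$a_+:=\max\{a,0\}$. Sample $X$ uniformly from $\cX$, and then generate $Y_1,\ldots,Y_N$
in order, as follows. Let $p_c$ be the distribution of the $c$-th coordinate of a uniform
element of $\cX$ with prefix $X_{<c}$. Define $q_c$ in the same way from $\cY$ and
$Y_{<c}$, and let
\[
  \delta_c:=\bigl(1-q_c(X_c)/p_c(X_c)\bigr)_+.
\]
With probability $1-\delta_c$, set $Y_c:=X_c$. Otherwise, draw $Y_c$ with probabilities
proportional to $(q_c-p_c)_+$.

The prefix $Y_{<c}$ is computed from $X_{<c}$ and independent coins. Hence, given
$(X_{<c},Y_{<c})$, the coordinate $X_c$ has distribution $p_c$, and $Y_c$ has
distribution $\min\{p_c,q_c\}+(q_c-p_c)_+=q_c$. In particular, $Y$ is uniform in $\cY$.
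Since $\Pr[X_c\neq Y_c\mid X,Y_{<c}]=\delta_c$, the Cauchy--Schwarz inequality gives
\[
  \E\Bigl[\sum_{c:\,X_c\neq Y_c}\alpha_X(c)\Bigr]
  =\E\Bigl[\sum_c\alpha_X(c)\,\delta_c\Bigr]
  \leq\sqrt{V\cdot\sum\nolimits_c\E[\delta_c^2]}.
\]
It remains to show that $\sum_c\E[\delta_c^2]\leq16R$.

Let $\mu$ be the uniform distribution on $\Sigma$, and let
$D(p):=\sum_\sigma p(\sigma)\ln(p(\sigma)/\mu(\sigma))$. Since
$\ln a\geq2(1-1/\sqrt a)$, every distribution $p$ satisfies
$D(p)\geq2-2\sum_\sigma\sqrt{p(\sigma)\mu(\sigma)}=\|\sqrt p-\sqrt\mu\|_2^2$.
Using $(1-a)_+\leq2(1-\sqrt a)_+$ and then the triangle inequality, we get
\[
  \E[\delta_c^2\mid X_{<c},Y_{<c}]
  \leq4\,\|\sqrt{p_c}-\sqrt{q_c}\|_2^2
  \leq 8D(p_c)+8D(q_c).
\]
Finally, $\prod_cp_c(X_c)=1/|\cX|$, and therefore
\[
  \sum_c\E[D(p_c)]=\E\Bigl[\ln\prod_c\frac{p_c(X_c)}{\mu(X_c)}\Bigr]
  =\ln\frac{|\Sigma|^N}{|\cX|}\leq R.
\]
In the same way, $\sum_c\E[D(q_c)]\leq R$. Hence, $\sum_c\E[\delta_c^2]\leq16R$.
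\end{proof}

\end{document}
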